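# A Short Proof of the Chain Criterion for Relative Termination of Term Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Annotated dependency pairs (ADPs)* make the dependency pair method available for relative termination of term rewrite systems. They rest on the *chain criterion* of Kassing, Vartanyan, and Giesl: if the base rules are non-duplicating, then relative termination is equivalent to the absence of infinite chains of ADPs. The original proof starts from a minimal non-terminating term and maintains a decomposition of its reducts into contexts and subterms. In this paper, we give a short proof that needs neither minimal terms nor decompositions. We trace redexes back to their origins and follow an outermost symbol from which infinitely many main steps descend. This also shows that every rewrite sequence with infinitely many main steps becomes an infinite chain just by adding annotations.

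## 1 Introduction

*Dependency pairs (DPs)* [1] reduce termination of a term rewrite system (TRS) to the absence of infinite chains of function calls. For *relative termination* [5], one has a main TRS $\mathcal R$ and a base TRS $\mathcal R^=$, and only the main rules must be shown to apply finitely often. Whether DPs can be used for this purpose was posed as Problem #106 of the RTA List of Open Problems.

Iborra, Nishida, Vidal, and Yamada [6] showed that ordinary DPs suffice if $\mathcal R^=$ is non-duplicating and its right-hand sides contain no defined symbols of $\mathcal R$. Saito and Hirokawa [10] simulated this method by semantic labeling and improved its applicability. Kassing, Vartanyan, and Giesl [8] obtained a criterion for all non-duplicating base TRSs by adapting the *annotated dependency pairs* of [7]. Their chain criterion says that one annotation per main rule and two per base rule detect every failure of relative termination. The only earlier proof of it that we know is the one in the appendix of [8]. Most of that proof is an induction which separates the reducts of a minimal non-terminating term into a part that stems from its root and parts that stem from its arguments.

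In this paper, we replace that induction by a pigeonhole argument on one fixed rewrite sequence. We keep three ideas from [8]: tracing the origins of symbols, tracking two positions at a time, and using non-duplication to match variable occurrences injectively. Origin tracking is classical [3]. Our origin function and its monotonicity are simplified forms of the *progenitor* relation and a corresponding lemma of Moser and Schnabl [9]. We find an infinite path with side branches as in the standard proofs of König's lemma and the star-comb lemma [4, Ch. 8]. The new ingredient is to choose this path *outermost*, and to choose the side branches so that duplicating main rules cannot separate them from the path. Our proof does not rely on any result of these works.

**Structure:** Sect. 2 fixes the notation for relative rewriting. Sect. 3 recalls ADPs and states the chain criterion. In Sect. 4 we develop the new argument, and in Sect. 5 we compare it with the original one. App. A contains the complete proofs.

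## 2 Relative Term Rewriting

We use the standard notions of term rewriting [2]. In particular, every rule $\ell\to r$ satisfies $\ell\notin\mathcal V$ and $\mathcal V(r)\subseteq\mathcal V(\ell)$, where $\mathcal V$ is the set of variables. For a set $S$ of symbols or variables, $\mathrm{pos}_S(t)$ consists of the positions of $t$ that carry an element of $S$. We write $q\le p$ if the position $q$ is a prefix of $p$, and say that $q$ is *above* $p$ if $q<p$.

Given TRSs $\mathcal R$ and $\mathcal R^=$, steps with $\mathcal R$ are *main steps* and steps with $\mathcal R^=$ are *base steps*. Then $\mathcal R/\mathcal R^=$ is *strongly normalizing (SN)* if every rewrite sequence with $\mathcal R\cup\mathcal R^=$ has only finitely many main steps. A TRS is *non-duplicating* if, in each of its rules $\ell\to r$, every variable has at least as many occurrences in $\ell$ as in $r$.

**Example 1 (Creating and Duplicating Redexes).** We add a duplicating main rule to an example from [8]. Let $\mathcal R=\{\mathsf a\to\mathsf b,\ \mathsf g(x)\to\mathsf d(x,x)\}$ and $\mathcal R^==\{\mathsf f\to\mathsf d(\mathsf f,\mathsf a)\}$. Consider the following sequence, whose steps are numbered from 0.

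$$
\begin{aligned}
\mathsf g(\underline{\mathsf f})
&\to_{\mathcal R^=}\underline{\mathsf g}(\mathsf d(\mathsf f,\mathsf a))
\to_{\mathcal R}\mathsf d(\mathsf d(\mathsf f,\mathsf a),\mathsf d(\mathsf f,\underline{\mathsf a}))
\to_{\mathcal R}\mathsf d(\mathsf d(\underline{\mathsf f},\mathsf a),\mathsf d(\mathsf f,\mathsf b))\\
&\to_{\mathcal R^=}\mathsf d(\mathsf d(\mathsf d(\mathsf f,\underline{\mathsf a}),\mathsf a),\mathsf d(\mathsf f,\mathsf b))
\to_{\mathcal R}\cdots
\end{aligned}
$$

From step 3 on, we alternately rewrite the leftmost $\mathsf f$ and the $\mathsf a$ that it has just created. So $\mathcal R/\mathcal R^=$ is not SN.

## 3 Annotated Dependency Pairs for Relative Termination

The definitions in this section are those of [8]. Let $\mathcal D$ be the set of *defined symbols*, i.e., the root symbols of the left-hand sides of $\mathcal R\cup\mathcal R^=$. Each $f\in\mathcal D$ gets a fresh *annotated* copy $f^\#\in\mathcal D^\#$, written as a capital letter in examples. The term $\flat(t)$ results from $t$ by erasing all annotations. For $\Phi\subseteq\mathrm{pos}_{\mathcal D}(\flat(t))$, the term $\#_\Phi(t)$ results from $\flat(t)$ by annotating exactly the positions in $\Phi$.

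**Definition 2 (Canonical ADPs).** For $\mathcal S\subseteq\mathcal R\cup\mathcal R^=$ and $n\in\mathbb N$, let

$$\mathcal A_n(\mathcal S)=\{\ell\to\#_\Phi(r)\mid \ell\to r\in\mathcal S,\ \Phi\subseteq\mathrm{pos}_{\mathcal D}(r),\ |\Phi|\le n\}.$$

The *main ADPs* are $\mathcal A_1(\mathcal R)$ and the *base ADPs* are $\mathcal A_2(\mathcal R^=)$.

As in [8], one may discard the ADPs of a rule whose set $\Phi$ is not maximal. Our proof works with or without this convention, since it never needs a position to be unannotated.

When an ADP is applied, the annotations below a variable occurrence of its left-hand side are passed on to at most one occurrence on the right.

**Definition 3 (Rewriting with ADPs).** A *variable reposition function (VRF)* for an ADP $\ell\to r$ is a map $\varphi:\mathrm{pos}_{\mathcal V}(\ell)\to\mathrm{pos}_{\mathcal V}(r)\cup\{\bot\}$ such that $\varphi(\lambda)\ne\bot$ implies $r|_{\varphi(\lambda)}=\ell|_\lambda$.

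Let $\mathcal P$ be a set of ADPs, let $\ell\to r\in\mathcal P$ have the VRF $\varphi$, and let $\flat(s|_\pi)=\ell\sigma$. Put

$$\Psi=\{\varphi(\lambda).\tau\mid\lambda\in\mathrm{pos}_{\mathcal V}(\ell),\ \varphi(\lambda)\neq\bot,\ \pi.\lambda.\tau\in\mathrm{pos}_{\mathcal D^\#}(s)\}.$$

Then $s\hookrightarrow_{\mathcal P}s[\#_\Phi(r\sigma)]_\pi$, where

$$
\Phi=\begin{cases}
\Psi\cup\mathrm{pos}_{\mathcal D^\#}(r)&\text{if $\pi$ is annotated in $s$}\qquad(\mathbf{pr})\\
\Psi&\text{otherwise}\qquad(\mathbf r).
\end{cases}
$$

**Definition 4 (Chains).** A *$(\mathcal P,\mathcal P^=)$-chain* is a sequence of $\hookrightarrow_{\mathcal P\cup\mathcal P^=}$-steps. It counts as *infinite* if it contains infinitely many $\hookrightarrow_{\mathcal P}$-steps with Case $(\mathbf{pr})$. The *ADP problem* $(\mathcal P,\mathcal P^=)$ is *SN* if it has no infinite chain.

Our goal is the following theorem.

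**Theorem 5 (Chain Criterion for Relative Rewriting [8]).** *For all TRSs $\mathcal R$ and all non-duplicating TRSs $\mathcal R^=$,*

$$\mathcal R/\mathcal R^=\text{ is SN}\quad\Longleftrightarrow\quad(\mathcal A_1(\mathcal R),\mathcal A_2(\mathcal R^=))\text{ is SN}.$$

Completeness ("$\Rightarrow$") follows by erasing annotations. For soundness ("$\Leftarrow$"), we have to add them, and here the choices matter.

**Example 6.** For Ex. 1, we start with $\mathsf g(\mathsf F)\hookrightarrow\mathsf g(\mathsf d(\mathsf F,\mathsf A))$. Step 1 can preserve the annotations in only one copy of $\mathsf d(\mathsf F,\mathsf A)$. If we choose the right copy, then step 2 has Case $(\mathbf{pr})$, but no later step does. If we choose the left copy, then step 2 has Case $(\mathbf r)$, but the main steps $4,6,8,\ldots$ can all be performed with Case $(\mathbf{pr})$.

## 4 Annotating Infinite Rewrite Sequences

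Let $\mathcal R^=$ be non-duplicating, and fix any rewrite sequence $t_0\to t_1\to\cdots$ with infinitely many main steps. *Step $i$* rewrites $t_i$ to $t_{i+1}$ with the rule $\ell_i\to r_i$ at the position $\pi_i$. It counts as a main step if this rule is in $\mathcal R$, and as a base step otherwise.

A *version* of $t_i$ is a term $s$ with $\flat(s)=t_i$. To *lift* step $i$ means to rewrite such an $s$ at $\pi_i$ with an ADP of $\ell_i\to r_i$, using a main ADP for a main step and a base ADP for a base step. Since matching ignores annotations, we may take any such ADP and any VRF. The result is always a version of $t_{i+1}$.

In Sect. 4.1 we give conditions under which two annotations can be carried through a step. In Sect. 4.2 we choose the positions to annotate.

### 4.1 Origins

For each $i$, fix a map $g_i:\mathrm{pos}_{\mathcal V}(r_i)\to\mathrm{pos}_{\mathcal V}(\ell_i)$ that sends every variable occurrence to an occurrence of the same variable. For base steps, we choose $g_i$ injective. This is our only use of non-duplication.

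**Definition 7 (Origin).** The *origin* $o_i(p)\in\mathrm{pos}_{\mathcal D}(t_i)$ of a position $p\in\mathrm{pos}_{\mathcal D}(t_{i+1})$ is

$$
o_i(p)=\begin{cases}
p&\text{if }\pi_i\not\le p\quad\text{($p$ is kept)},\\
\pi_i&\text{if }p=\pi_i.\alpha\text{ with }\alpha\in\mathrm{pos}_{\mathcal D}(r_i)\quad\text{($p$ is created)},\\
\pi_i.g_i(\rho).\tau&\text{if }p=\pi_i.\rho.\tau\text{ with }\rho\in\mathrm{pos}_{\mathcal V}(r_i)\quad\text{($p$ is copied via $\rho$)}.
\end{cases}
$$

Exactly one case applies to each $p$. The origin carries a defined symbol, namely the symbol at $p$ or the root symbol of $\ell_i$. Since $\ell_i$ is not a variable, the three cases are equivalent to $\pi_i\not\le o_i(p)$, $\pi_i=o_i(p)$, and $\pi_i<o_i(p)$, respectively.

**Lemma 8 (Monotonicity).** *For $p,q\in\mathrm{pos}_{\mathcal D}(t_{i+1})$, $q\le p$ implies $o_i(q)\le o_i(p)$.*

The next lemma contains all that we need to know about the choice of ADPs and VRFs.

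**Lemma 9 (Lifting).** *Let $p,q\in\mathrm{pos}_{\mathcal D}(t_{i+1})$, and let $s$ be a version of $t_i$ in which $o_i(p)$ and $o_i(q)$ are annotated. In each of the following cases, step $i$ can be lifted from $s$ so that $p$ and $q$ are annotated in the result:*

- *(a) step $i$ is a base step;*
- *(b) $p=q$;*
- *(c) $\pi_i\not\le o_i(p)$;*
- *(d) $\pi_i<o_i(p)$ and $q\le p$.*

### 4.2 The Spine

Taking origins repeatedly traces a redex back to a unique position in every earlier term.

**Definition 10 (Heavy Positions).** For $j\ge n$, step $j$ *descends* from the position $(o_n\circ\cdots\circ o_{j-1})(\pi_j)$ of $t_n$. For $j=n$, this position is $\pi_n$. A position in $\mathrm{pos}_{\mathcal D}(t_n)$ is *heavy* if infinitely many main steps descend from it. It is *outermost heavy* if, in addition, no heavy position of $t_n$ lies above it.

**Lemma 11 (Spine).** *There are positions $p_0,p_1,\ldots$ such that for all $i$, the position $p_i$ is outermost heavy in $t_i$ and $o_i(p_{i+1})=p_i$.*

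We fix such a sequence and call it the *spine*. One annotation follows the spine forever. A second one repeatedly branches off from it and travels to the redex of a main step.

**Lemma 12 (Progress).** *Let $s$ be a version of $t_n$ in which $p_n$ is annotated. Then for some $k\ge n$, the steps $n,\ldots,k$ can be lifted from $s$ so that step $k$ is a main step with Case $(\mathbf{pr})$ and $p_{k+1}$ is annotated in the result.*

To find a target for the second annotation, we wait until a time $m$ when all main steps that descend from positions above $p_n$ are over. Then we take the first main step $j$ that descends from a position on or above $p_m$. Up to time $m$, the second annotation lies on or above the spine, so duplication cannot put the two into different copies. From time $m$ until the target is reached, no main step takes place on or above the spine.

**Example 13.** In Ex. 1, the spine follows the leftmost $\mathsf f$. For $n=0$, only step 1 descends from the symbol $\mathsf g$ above $p_0$, so we can take $m=2$. Step 2 descends from a position of $t_2$ that is parallel to $p_2$, so it is skipped. The target is $j=4$, which is the successful choice from Ex. 6.

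Iterating Lemma 12 turns the given sequence into an infinite chain, and this proves soundness in Thm. 5.

## 5 Comparison and Conclusion

We gave a new proof of the chain criterion of [8] under its original hypotheses. In particular, main rules may be duplicating, and no rule has to be left-linear.

Both proofs must show that an annotation eventually reaches the redex of a main step. In [8], this is derived from the relative termination of the arguments of a minimal non-terminating term. One therefore builds an auxiliary rewrite sequence for each argument and represents each reduct as a context filled with parallel subterms from these sequences. This representation is rebuilt after every step, including steps whose left-hand side overlaps both the context and the subterms. It comes with an invariant on a family of origin graphs, and it has to be extended separately to the final, possibly duplicating main step.

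In our proof, the required main step exists by the definition of a heavy position. There are no auxiliary rewrite sequences, contexts, or overlap cases, and one monotone function per step replaces the family of origin graphs. As we never pass to a subterm or change the sequence, we also obtain a more precise statement: for non-duplicating $\mathcal R^=$, the rewrite sequences with infinitely many main steps are *exactly* the images of the infinite chains under $\flat$.

## A Appendix

We prove the four lemmas of Sect. 4 and then the chain criterion.

**Proof of Lemma 8 (Monotonicity).** If $p$ is kept, then so is $q$, and $o_i$ changes neither. Otherwise, $\pi_i\le o_i(p)$, and $q$ is comparable with $\pi_i$ because both are prefixes of $p$. So if $q$ is kept or created, then $o_i(q)\le\pi_i\le o_i(p)$. If $q$ is copied via $\rho$, then so is $p$, and $o_i$ just replaces their common prefix $\pi_i.\rho$ by $\pi_i.g_i(\rho)$. ∎

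**Proof of Lemma 9 (Lifting).** Let $u\in\{p,q\}$. As $o_i(u)$ is annotated in $s$, Def. 3 shows that $u$ is annotated in the result if we meet the following demand.

- If $u$ is kept, there is no demand.
- If $u=\pi_i.\alpha$ is created, the ADP must annotate $\alpha$. This suffices since $\pi_i=o_i(u)$ is annotated, so Case $(\mathbf{pr})$ applies.
- If $u$ is copied via $\rho$, the VRF must satisfy $\varphi(g_i(\rho))=\rho$.

We set $\varphi$ to $\bot$ wherever nothing is demanded. Any single demand can be met. So can one demand on the ADP together with one on the VRF, since these are chosen independently.

In Case (a), two demands of the same kind can also be met, because base ADPs allow two annotations and $g_i$ is injective. In Case (b), there is at most one demand. The same holds in Case (c), where $p$ is kept. In Case (d), $p$ is copied via some $\rho$, so its demand concerns the VRF. If $q$ is copied too, then it is copied via the same $\rho$ because $q\le p$, and the two demands coincide. ∎

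**Proof of Lemma 11 (Spine).** Each of the infinitely many main steps descends from one of the finitely many positions of $t_0$. So $t_0$ has a heavy position, and we let $p_0$ be an outermost one.

Suppose that $p_i$ is outermost heavy. Infinitely many main steps $j>i$ descend from $p_i$, and each of them descends from a position of $t_{i+1}$ with origin $p_i$. Hence some position $p$ with $o_i(p)=p_i$ is heavy. Choose an outermost heavy position $p_{i+1}\le p$ of $t_{i+1}$. Its origin is heavy as well, and $o_i(p_{i+1})\le p_i$ by Lemma 8. Since $p_i$ is outermost heavy, we get $o_i(p_{i+1})=p_i$. ∎

**Proof of Lemma 12 (Progress).** None of the finitely many positions above $p_n$ in $t_n$ is heavy. So there is an $m\ge n$ such that no main step with index at least $m$ descends from any of them. Let $j\ge m$ be the first main step that descends from a position $\le p_m$ of $t_m$. It exists because $p_m$ is heavy. Put $q_j=\pi_j$ and $q_i=o_i(q_{i+1})$ for $n\le i<j$. Then

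$$q_i\le p_i\quad\text{for all } n\le i\le m,\tag{1}$$

$$\pi_i\not\le p_i\quad\text{for all main steps $i$ with } m\le i<j.\tag{2}$$

Here, (1) follows from $q_m\le p_m$ by Lemma 8. If (2) failed for some $i$, then by Lemma 8, step $i$ would descend from a position $\le p_m$ of $t_m$, contradicting the choice of $j$. Moreover, step $j$ descends from $q_n\le p_n$, so the choice of $m$ forces $q_n=p_n$. Thus, both $p_n$ and $q_n$ are annotated in $s$.

Let $k$ be the first main step with $n\le k\le j$ and $\pi_k\in\{p_k,q_k\}$. It exists because $\pi_j=q_j$. For every $n\le i<k$, one of the cases of Lemma 9 holds for $p=p_{i+1}$ and $q=q_{i+1}$. Indeed, if neither (a) nor (c) holds, then $i$ is a main step with $\pi_i\le p_i$. We get $\pi_i<p_i$ by the choice of $k$, and $i<m$ by (2). Then $q_{i+1}\le p_{i+1}$ by (1), so (d) holds.

Hence we can lift the steps $n,\ldots,k-1$ in turn and reach a version of $t_k$ in which $p_k$ and $q_k$ are annotated. In particular, $\pi_k$ is annotated, so every lifting of the main step $k$ has Case $(\mathbf{pr})$. By Lemma 9(b), there is one after which $p_{k+1}$ is annotated. ∎

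**Proof of Theorem 5 (Chain Criterion for Relative Rewriting).**

*Completeness:* If $s\hookrightarrow t$ with the ADP $\ell\to r$, then $\flat(s)\to\flat(t)$ with the rule $\ell\to\flat(r)$. So $\flat$ maps an infinite $(\mathcal A_1(\mathcal R),\mathcal A_2(\mathcal R^=))$-chain to a rewrite sequence with infinitely many main steps.

*Soundness:* If $\mathcal R/\mathcal R^=$ is not SN, take any sequence $t_0\to t_1\to\cdots$ with infinitely many main steps, and a spine $p_0,p_1,\ldots$ from Lemma 11. Start with $\#_{\{p_0\}}(t_0)$ and apply Lemma 12 repeatedly, each time continuing with $n=k+1$. Every application extends the chain by a finite segment that ends in an $\mathcal A_1(\mathcal R)$-step with Case $(\mathbf{pr})$. Together, these segments form an infinite $(\mathcal A_1(\mathcal R),\mathcal A_2(\mathcal R^=))$-chain whose image under $\flat$ is the given sequence. ∎
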